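\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\Nm{\mathrm{Nm}}

\begin{document}

\title{Diophantine subfields and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a large field. In response to a question of Bogomolov, Koll\'ar conjectured that a subfield of a function field over $k$ is Diophantine exactly when it is relatively algebraically closed. We disprove this conjecture over every large field which is not separably closed, including $\bR$ and $\bQ_p$: the field $k(x)$ is Diophantine in $k(x,y)$ if and only if $k(x^2)$ is. We also relate the existence of Diophantine subfields to the unirationality problem for rationally connected varieties.
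\end{abstract}

\maketitle

\section{Introduction}

A subset of a field $K$ is Diophantine if it is the image of $X(K)$ under a morphism from a $K$-scheme $X$ of finite type to the affine line. When $K$ is a function field the points of $X(K)$ move in algebraic families, and large families produce rational curves (\cite{GHMS05}, \cite{Kollar08}). This places geometric restrictions on Diophantine sets.

Bogomolov asked which subfields of a field are Diophantine (see \cite{Kollar08}). Recall that a field $k$ is large if every smooth $k$-curve with a $k$-point has infinitely many of them; examples include $\bC$, $\bR$, $\bQ_p$ and fields of Laurent series. Suppose that $k$ is large, uncountable and of characteristic $0$, and that $K$ is the function field of a geometrically integral curve over $k$. Then $k$ is Diophantine in $K$ (\cite{Koe02}), while no field strictly between $k$ and $K$ is Diophantine (\cite[Corollary 2]{Kollar08}). Koll\'ar proposed the following extension to all dimensions.

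\begin{conj}[{\cite[Conjecture 10]{Kollar08}}] \label{conj:kollar}
Let $k$ be a large field and let $K_1 \subset K$ be function fields of $k$-varieties. Then $K_1$ is Diophantine in $K$ if and only if $K_1$ is algebraically closed in $K$.
\end{conj}

Some hypothesis on $k$ is needed: for $q \equiv 3 \bmod 4$, \cite{PV26} shows that $\mathbb{F}_q(t)$ is Diophantine in its finite separable extensions with constant field $\mathbb{F}_q$. Over a perfect field of characteristic $p$ one should also set aside the inseparable example $K^p \subset K$. To our knowledge no counterexample was known in characteristic $0$.

In this paper we show that Conjecture \ref{conj:kollar} is false. Its two implications turn out to be incompatible as soon as the dimension is at least two. We then show that the question of which implication fails is tied to the unirationality problem.

\subsection{Failure of the conjecture}

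Our first result holds in any characteristic.

\begin{theo} \label{theo:rational}
Let $k$ be a large field which is not separably closed, and let $K_1$ be a field with $k \subsetneq K_1 \subset k(x)$. Then $K_1$ is Diophantine in $k(x,y)$ if and only if $k(x)$ is Diophantine in $k(x,y)$. In particular, Conjecture \ref{conj:kollar} is false over $k$, even for separable extensions.
\end{theo}

\begin{exam}
Take $k = \bR$. The proof shows that $f \in \bR(x)$ lies in $\bR(x^2)$ if and only if the equation
\[
\frac{f-g}{y-x^2} + ab = z_1^2 + z_2^2 + x(z_3^2+z_4^2)
\]
has a solution with $a \in \bR(x)$, with $b,g \in \bR(y)$, and with $z_1,\ldots,z_4 \in \bR(x,y)$.
\end{exam}

This behavior is not special to rational function fields.

\begin{theo} \label{theo:general}
Let $k$ be a large field of characteristic $0$ and let $K$ be the function field of a geometrically integral $k$-variety of dimension $n \geq 2$. Assume either that $k(\sqrt{-1})$ is not algebraically closed, or that $k$ is real closed and $K$ is formally real. For $1 \leq m < n$ the following are equivalent.
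\begin{enumerate}
\item Every intermediate field of $K/k$ which has transcendence degree $m$ over $k$ and is algebraically closed in $K$ is Diophantine in $K$.
\item Every intermediate field of $K/k$ which has transcendence degree $m$ over $k$ is Diophantine in $K$.
\end{enumerate}
In particular, $K$ contains a counterexample to Conjecture \ref{conj:kollar} of each transcendence degree $1,\ldots,n-1$.
\end{theo}

\begin{exam}
Let $K$ be the function field of a geometrically integral variety of dimension $n \geq 1$ over $\bQ_p$. Combining Theorem \ref{theo:general} with the results for curves quoted above, Conjecture \ref{conj:kollar} holds for all intermediate fields of $K/\bQ_p$ if and only if $n=1$.
\end{exam}

The method is to compare functions taken from two different Diophantine subfields by restricting them to a divisor. We test for a pole along this divisor using an anisotropic form. Anisotropic forms are a standard tool in this subject (\cite{Denef78}, \cite{KR95}), and \cite{BDD23} and \cite{Daans25} combine them with largeness to define valuations on function fields of curves. The perturbation argument below is a version of this idea in several variables. Its main feature is that the perturbing term is a product of one element from each subfield, and such a product cannot have a pole along the divisor.

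\subsection{Unirationality}

Theorem \ref{theo:rational} does not say whether $k(x)$ and $k(x^2)$ are both Diophantine or both non-Diophantine. The next two results explain the difficulty.

\begin{theo} \label{theo:unirational}
Let $k$ be a field of infinite transcendence degree over $\bQ$ and let $K$ be the function field of a geometrically integral $k$-variety. Suppose that some field $K_1$ with $k \subsetneq K_1 \subsetneq K$ is Diophantine in $K$. Then there is a smooth projective geometrically rationally connected variety over $K$ which has a $K$-point but is not unirational over $K$.
\end{theo}

\begin{prop} \label{prop:conic}
Suppose that some conic bundle over a complex rational surface is not unirational. Then $\bC(x)$ is Diophantine in $\bC(x,y)$, and every field $K_1$ with $\bR \subsetneq K_1 \subset \bR(x)$ is Diophantine in $\bR(x,y)$.
\end{prop}

Thus if $\bR(x^2)$ is Diophantine in $\bR(x,y)$, then some rationally connected variety over $\bR(x,y)$ has a rational point without being unirational. If it is not Diophantine, then every conic bundle over a complex rational surface is unirational. The traditional expectation is that non-unirational conic bundles exist. (The preprint \cite{Maguire26} claims that rational connectedness implies unirationality; we have not verified this claim and do not use it.)

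Two special cases of Conjecture \ref{conj:kollar} in characteristic $0$ are not settled here: the case of an algebraically closed ground field, and the case of finite extensions $K/K_1$ in dimension at least two.

\section{Preliminaries} \label{section:prelim}

Varieties are irreducible and reduced. A subset $D \subset K$ is Diophantine if and only if there are polynomials $F_1,\ldots,F_s$ with coefficients in $K$ such that
\[
D = \{ f \in K \mid F_1(f,w) = \cdots = F_s(f,w) = 0 \text{ for some } w \in K^r \}.
\]
Finite sets and finite unions of Diophantine sets are Diophantine. We still obtain a Diophantine set if we require some of the variables to lie in given Diophantine sets. In particular:

\begin{lemm} \label{lemm:finite}
Let $K_1 \subset K_2 \subset K$ be fields with $K_2/K_1$ finite. If $K_1$ is Diophantine in $K$, then so is $K_2$.
\end{lemm}

\begin{proof}
If $\omega_1,\ldots,\omega_s$ is a basis of $K_2/K_1$, then $K_2 = \{ \sum c_i\omega_i \mid c_i \in K_1 \}$.
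\end{proof}

\begin{rema} \label{rema:weil}
Let $k \subset K$ be a subfield and let $k'/k$ be a finite extension. After choosing a basis of $k'/k$, a polynomial equation over $K \otimes_k k'$ becomes a system of polynomial equations over $K$. Thus in the definition of a Diophantine subset of $K$ we may allow coefficients and unknowns in $K \otimes_k k'$. We may also require an unknown to lie in $A \otimes_k k'$, where $A \supset k$ is a Diophantine subfield of $K$.
\end{rema}

We use two facts about a large field $k$ from \cite[Section 1]{Pop96}. Every finite extension of $k$ is large, and a $k$-variety with a smooth $k$-point has a Zariski dense set of $k$-points.

We also need the following form of Bertini's theorem, due to Zariski and Matsusaka. In characteristic $0$, an extension $K/E$ is regular exactly when $E$ is algebraically closed in $K$.

\begin{lemm}[{\cite[Section 10.5]{FJ08}}] \label{lemm:bertini}
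Let $K/E$ be a finitely generated regular extension of fields of characteristic $0$, and let $a,b \in K$ be algebraically independent over $E$. Then $K/E(a+cb)$ is regular for all but finitely many $c \in E$.
\end{lemm}

\section{Values of norm forms} \label{section:norm}

Throughout this section $k$ is a field with a cyclic extension $L/k$ of degree $d \geq 2$. Fix $m \geq 1$ and set $I = \{0,\ldots,d-1\}^m$. For $J = (j_1,\ldots,j_m) \in I$ we write $x^J = x_1^{j_1}\cdots x_m^{j_m}$.

\begin{defi} \label{defi:form}
Let $R$ be a $k[x_1,\ldots,x_m]$-algebra. For $z = (z_J) \in (L \otimes_k R)^I$ we define
\[
N(z) = \sum_{J \in I} x^J \, \Nm_{L/k}(z_J) \in R.
\]
After choosing a basis of $L/k$, this is a form of degree $d$ in $d^{m+1}$ variables.
\end{defi}

The form $N$ has two competing properties. The orders of its values along suitable divisors are restricted, but over a large field it nevertheless takes many values.

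\subsection{Orders of vanishing}

\begin{lemm} \label{lemm:order}
Let $r \geq m$ and let $\Lambda = k((x_1))\cdots((x_r))((\delta))$. The $\delta$-adic order of every non-zero value of $N$ over $\Lambda$ is divisible by $d$.
\end{lemm}

\begin{proof}
Let $w$ be the lexicographic valuation of $L \otimes_k \Lambda = L((x_1))\cdots((x_r))((\delta))$. It takes values in $\bZ^{r+1}$, and its leading coordinate is the $\delta$-adic order. Since $w$ is invariant under $\mathrm{Gal}(L/k)$, for $z_J \neq 0$ we have
\[
w\left(x^J \Nm_{L/k}(z_J)\right) = w(x^J) + d\, w(z_J).
\]
The vectors $w(x^J)$ are distinct modulo $d$, so the non-zero terms of $N(z)$ have distinct valuations. Thus $w(N(z)) = w(x^J) + d\,w(z_J)$ for some $J$. The leading coordinate of $w(x^J)$ is zero, which proves the statement.
\end{proof}

\subsection{A smooth point of the norm map}

Write $L = k(\theta)$ and let $U(T)$ be the minimal polynomial of $\theta$. Choose a generator $\tau$ of $\mathrm{Gal}(L/k)$ and put $\theta_s = \tau^s\theta$ for $s \in \bZ/d$. The $\theta_s$ are distinct and non-zero. For an integer $e \geq 1$ define
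\[
R_s = \left( \frac{U(T)}{T-\theta_s} \right)^{e} \cdot L[T]_{\leq e} \subset L[T]_{\leq de},
\]
where a subscript $\leq e$ denotes polynomials of degree at most $e$.

\begin{lemm} \label{lemm:partialfractions}
We have $\sum_{s \in \bZ/d} R_s = L[T]_{\leq de}$. Furthermore, for every $s \in \bZ/d$,
\[
\sum_{j=0}^{d-1} T^j R_{s+j} = L[T]_{\leq de+d-1}.
\]
\end{lemm}

\begin{proof}
The first statement is the partial fraction expansion of $h/U^e$ for $\deg h \leq de$. In the second statement the right side has dimension $d(e+1)$, so it suffices to show that the sum is direct. Suppose that
\[
\sum_{j=0}^{d-1} \frac{T^j p_j}{(T-\theta_{s+j})^e} = 0
\]
with $\deg p_j \leq e$. Only the $j$th term can have a pole at $\theta_{s+j}$, so it has none. As $\theta_{s+j} \neq 0$, this forces $p_j = c_j (T-\theta_{s+j})^e$ with $c_j \in L$. Then $\sum c_j T^j = 0$, and all the $c_j$ vanish.
\end{proof}

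Let $\mathcal P_e \subset k[x_1,\ldots,x_m,y]$ be the space of polynomials of degree at most $e$ in each variable. Let $\mathcal Q_e$ be the space of polynomials of degree at most $de+d-1$ in each $x_i$ and at most $de$ in $y$. The form $N$ defines a morphism of affine spaces over $k$
\[
\Phi : (L \otimes_k \mathcal P_e)^I \longrightarrow \mathcal Q_e .
\]
Consider the $k$-point $z^0$ of the source given by
\[
z^0_J = (y-\theta_0)^e \prod_{i=1}^m (x_i - \theta_{j_i})^e .
\]
All the $z^0_J$ have the same norm, so the variables separate in $\Phi(z^0)$:
\begin{equation} \label{eq:basepoint}
\Phi(z^0) = a_0 b_0, \qquad a_0 = \prod_{i=1}^m (1+x_i+\cdots+x_i^{d-1})\,U(x_i)^e, \qquad b_0 = U(y)^e.
\end{equation}

\begin{lemm} \label{lemm:smooth}
The differential of $\Phi$ at $z^0$ is surjective.
\end{lemm}

\begin{proof}
We may extend scalars to $L$. Under the splitting $L \otimes_k L \cong L^d$ the variable $z_J$ becomes a tuple of $d$ independent polynomials $z_{J,s} \in L \otimes_k \mathcal P_e$, and its norm becomes $\prod_s z_{J,s}$. The point $z^0$ has coordinates
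\[
z^0_{J,s} = (y-\theta_s)^e \prod_{i=1}^m (x_i-\theta_{s+j_i})^e.
\]
Identify $L \otimes_k \mathcal Q_e$ with $L[T]_{\leq de} \otimes (L[T]_{\leq de+d-1})^{\otimes m}$, where the first factor corresponds to $y$. Varying only $z_{J,s}$, we see that the image of the differential contains
\[
x^J \Big( \prod_{s' \neq s} z^0_{J,s'} \Big) \cdot (L \otimes_k \mathcal P_e) = R_s \otimes T^{j_1}R_{s+j_1} \otimes \cdots \otimes T^{j_m}R_{s+j_m}.
\]
Fix $s$ and sum over $J \in I$. By the second part of Lemma \ref{lemm:partialfractions} we obtain $R_s \otimes (L[T]_{\leq de+d-1})^{\otimes m}$. By the first part, the sum of these spaces over $s$ is all of $L \otimes_k \mathcal Q_e$.
\end{proof}

\subsection{Values over a large field}

\begin{prop} \label{prop:values}
Suppose that $k$ is large. Consider the subfields
\[
F = k(x_1,x_2,\ldots,x_m), \qquad B = k(y,x_2,\ldots,x_m)
\]
of $k(x_1,\ldots,x_m,y)$, and let $P$ be an element of the subring generated by $F$ and $B$. Then there are $a \in F$ and $b \in B$ such that $P + ab$ is a value of $N$ over $k(x_1,\ldots,x_m,y)$.
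\end{prop}

\begin{proof}
There are non-zero polynomials $q_1 \in F$ and $q_2 \in B$ such that $P' = (q_1q_2)^d P$ is a polynomial. Choose $e$ so large that $P' \in \mathcal Q_e$. Consider the $k$-scheme
\[
Y = \{ (z,\epsilon) \in (L \otimes_k \mathcal P_e)^I \times \bA^1 \mid \Phi(z) = \Phi(z^0) + \epsilon^d P' \}.
\]
By Lemma \ref{lemm:smooth} the projection $\epsilon : Y \to \bA^1$ is smooth at the $k$-point $(z^0,0)$. So $Y$ is smooth at this point, and $\epsilon$ is non-constant on the component containing it. Since $k$ is large, this component has a $k$-point $(z,\epsilon)$ with $\epsilon \neq 0$. Using homogeneity and \eqref{eq:basepoint} we find
\[
N\left( \frac{z}{\epsilon q_1 q_2} \right) = \frac{a_0}{(\epsilon q_1)^d} \cdot \frac{b_0}{q_2^d} + P. \qedhere
\]
\end{proof}

\section{Constructing Diophantine subfields}

\subsection{Restricting to a divisor}

The following statement contains the common part of the proofs of Theorems \ref{theo:rational} and \ref{theo:general}.

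\begin{prop} \label{prop:transfer}
Let $k$ be a large field and let $k'/k$ be a finite extension which admits a cyclic extension $L/k'$ of degree $d \geq 2$. Let $K/k$ be a regular extension and set $K' = K \otimes_k k'$. Let $x_1,\ldots,x_m,y \in K$ be algebraically independent over $k$, and put
\[
F = k(x_1,x_2,\ldots,x_m), \qquad B = k(y,x_2,\ldots,x_m).
\]
Let $A \subset K$ be an algebraic extension of $F$, and let $\varphi \in F$ be transcendental over $k(x_2,\ldots,x_m)$. Assume that:
\begin{enumerate}
\item $A$ and $B$ are Diophantine in $K$;
\item for some $r \geq m$ there is an embedding of $K'$ in $k'((x_1))\cdots((x_r))((\delta))$ over $k'(x_1,\ldots,x_m)$ which sends $y$ to $\varphi + \delta$.
\end{enumerate}
Then $k(\varphi,x_2,\ldots,x_m)$ is Diophantine in $K$.
\end{prop}

\begin{proof}
Let $N$ be the form of Definition \ref{defi:form} for the extension $L/k'$. Write $A' = A \otimes_k k'$ and $B' = B \otimes_k k'$. Let $D$ be the set of $f \in A$ for which the equation
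\begin{equation} \label{eq:definition}
\frac{f-g}{y-\varphi} + ab = N(z)
\end{equation}
has a solution with $g \in B$, $a \in A'$, $b \in B'$ and $z \in (L \otimes_{k'} K')^I$. By assumption (1) and Remark \ref{rema:weil}, $D$ is Diophantine in $K$. For $g \in B$ let $\bar g \in F$ be the result of substituting $\varphi$ for $y$. We claim that
\[
D = \{ \bar g \mid g \in B \} = k(\varphi,x_2,\ldots,x_m).
\]

First suppose that $f = \bar g$. Write $g = p/q$ with $p,q \in k[y,x_2,\ldots,x_m]$. The polynomial $\bar p q - p \bar q \in F[y]$ vanishes at $y = \varphi$. Therefore
\[
P = \frac{\bar g - g}{y-\varphi} = \frac{\bar p q - p \bar q}{y-\varphi} \cdot \frac{1}{\bar q} \cdot \frac{1}{q}
\]
lies in the subring generated by $F$ and $B$. Since $k'$ is large, Proposition \ref{prop:values} over $k'$ gives a solution of \eqref{eq:definition}.

Conversely, suppose that $f \in A$ and that \eqref{eq:definition} holds. Let $v$ be the restriction to $K'$ of the $\delta$-adic valuation, so that $v(y-\varphi) = 1$. It is trivial on $F$, and hence on the algebraic extension $A'$. A non-zero polynomial $q \in k'[y,x_2,\ldots,x_m]$ reduces modulo $\delta$ to $q(\varphi,x_2,\ldots,x_m) \neq 0$. Thus $v$ is also trivial on $B'$, and $v(g - \bar g) > 0$. In particular $v(ab) \geq 0$.

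If $f \neq \bar g$, then $f - \bar g$ is a non-zero element of $A$. So $v(f-\bar g) = 0$, and therefore $v(f-g) = 0$. It follows that the left side of \eqref{eq:definition} has valuation $-1$. This contradicts Lemma \ref{lemm:order}, and we conclude that $f = \bar g$.
\end{proof}

\subsection{Proofs of the main theorems}

Note that a field which is not separably closed has a finite extension $k'$ admitting a non-trivial cyclic extension. Indeed, take a non-trivial finite Galois extension $L$ and let $k'$ be the fixed field of a subgroup of prime order.

\begin{proof}[Proof of Theorem \ref{theo:rational}]
If $K_1$ is Diophantine, then so is $k(x)$ by Lemma \ref{lemm:finite}. Conversely, suppose that $k(x)$ is Diophantine in $K = k(x,y)$. Applying the automorphism which exchanges $x$ and $y$ to the defining equations, we see that $k(y)$ is Diophantine as well. By L\"uroth's theorem $K_1 = k(\varphi)$ for a non-constant $\varphi \in k(x)$. Choose $k'$ as above. Setting $\delta = y - \varphi$ gives
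\[
k'(x,y) = k'(x)(\delta) \subset k'((x))((\delta)).
\]
Proposition \ref{prop:transfer} with $m=1$, $A = k(x)$ and $B = k(y)$ shows that $K_1$ is Diophantine.

For the last statement take $K_1 = k(x^2+x)$, over which $k(x)$ is a separable quadratic extension. Conjecture \ref{conj:kollar} predicts that $k(x)$ is Diophantine in $k(x,y)$ and that $K_1$ is not. We have just shown that this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
We only need to show that (1) implies (2). Let $K_1$ be an intermediate field of transcendence degree $m$ and let $A$ be its algebraic closure in $K$.

We first choose coordinates. Suppose that $k \subset E \subset K_1$ is a field such that $K/E$ is regular and $K_1/E$ has transcendence degree at least $2$. Lemma \ref{lemm:bertini} gives an element $x \in K_1$, transcendental over $E$, such that $K/E(x)$ is regular. Starting from $E = k$ and applying this $m-1$ times, we obtain algebraically independent elements $x_2,\ldots,x_m \in K_1$ such that $K$ is regular over $k(x_2,\ldots,x_m)$. Complete them to a transcendence basis $x_1,\ldots,x_m$ of $K_1/k$.

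Since $m<n$ there is an element $u \in K$ which is transcendental over $A$. By Lemma \ref{lemm:bertini} there is a non-zero integer $c$ such that, for $y = x_1 + cu$, the field $B = k(y,x_2,\ldots,x_m)$ is algebraically closed in $K$. Both $A$ and $B$ have transcendence degree $m$, so they are Diophantine by (1).

Extend $x_1,\ldots,x_m,y$ to a transcendence basis $x_1,\ldots,x_{n-1},y$ of $K/k$. There is a smooth model $S$ of $K$ on which these functions define an \'etale morphism $S \to \bA^n_k$. We claim that $S$ has a closed point $p$ which lies over a $k$-point of $\bA^n_k$ and whose residue field $k(p)$ is not algebraically closed. If $k(\sqrt{-1})$ is not algebraically closed, then by the Artin--Schreier theorem no finite extension of $k$ is. In this case we take any point of $S$ lying over a $k$-point; one exists because the image of $S$ is open and $k$ is infinite. If $k$ is real closed and $K$ is formally real, the Artin--Lang theorem provides a point $p \in S(k)$.

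After translating the $x_i$ and $y$ by elements of $k$, we may assume that $p$ lies over the origin. This does not change $A$, $B$ or $k(x_1,\ldots,x_m)$. Choose a finite extension $k'$ of $k(p)$ which admits a non-trivial cyclic extension. Then $p$ determines a $k'$-point of $S_{k'}$, and by \'etaleness its completed local ring is $k'[[x_1,\ldots,x_{n-1},\delta]]$ with $\delta = y-x_1$. We obtain an embedding
\[
K \otimes_k k' \subset k'((x_1))\cdots((x_{n-1}))((\delta)).
\]
Proposition \ref{prop:transfer} with $\varphi = x_1$ shows that $k(x_1,\ldots,x_m)$ is Diophantine in $K$. Since $K_1$ is a finite extension of this field, it is Diophantine by Lemma \ref{lemm:finite}.

Finally, if (1) fails then some subfield which is algebraically closed in $K$ is not Diophantine. If (1) holds then $k(x_1^2,x_2,\ldots,x_m)$ is Diophantine but is not algebraically closed in $K$. Either way we have a counterexample to Conjecture \ref{conj:kollar} of transcendence degree $m$.
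\end{proof}

\section{Rational curves and unirationality}

In this section we prove Theorem \ref{theo:unirational} and Proposition \ref{prop:conic}. The first proof adapts the bend-and-break argument of \cite[Proposition 12]{Kollar08}, which builds on \cite{GHMS05}, to a base of arbitrary dimension.

\subsection{Families of rational points}

Let $k$ be a field of characteristic $0$ and let $k_0 \subset k$ be a countable subfield which is algebraically closed in $k$. Let $S$ be a geometrically integral projective $k_0$-variety. Write $K_0 = k_0(S)$ and $K = k(S)$, so that $K/K_0$ is regular.

A tuple $a \in K^r$ defines a rational map $S_k \dashrightarrow \bA^r_k$. The closure of its graph gives a point of the Hilbert scheme of $S \times \bP^r$ over $k_0$, whose residue field we denote by $k_0\langle a \rangle$. This is the smallest field $l$ between $k_0$ and $k$ such that $a \in l(S)^r$. We let $\nu(a)$ denote its transcendence degree over $k_0$. Note that if the entries of $b$ lie in $K_0(a)$, then $\nu(b) \leq \nu(a)$.

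\begin{prop} \label{prop:bendbreak}
Let $a \in K^r$ and let $W$ be a $K_0$-variety with function field $K_0(a)$. If $W$ is not geometrically uniruled, then $\nu(a) \leq \dim W$.
\end{prop}

\begin{proof}
Let $M$ be a $k_0$-variety with function field $k_0\langle a \rangle$. The tuple $a$ defines a rational map $\alpha : M \times S \dashrightarrow \bP^r$. After shrinking $M$, the graphs of the maps $\alpha(\mu,-)$ form a flat family and $M$ injects into the Hilbert scheme. Thus distinct geometric points of $M$ give distinct rational maps.

Let $\mathcal W \subset S \times \bP^r$ be the closure of the locus swept out by these graphs. The generic fiber of $\mathcal W \to S$ is birational to $W$. Embed $k_0$ in $\bC$ and choose a point $s \in S(\bC)$ lying over the generic point of $S$. From now on we work over $\bC$. The fiber $\mathcal W_s$ is a non-uniruled variety of dimension $\dim W$, and $\alpha(-,s) : M \dashrightarrow \mathcal W_s$ is dominant.

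Suppose that $\nu(a) = \dim M > \dim W$. For a general $w \in \mathcal W_s$ there is then an irreducible curve $T \subset M$ such that $\alpha$ is defined along $T \times \{s\}$ and maps it to $w$. Choose distinct points $\mu_1,\mu_2 \in T$. There is a point $s' \in S$ such that $\alpha$ is defined at $(\mu_1,s')$ and $(\mu_2,s')$ and takes different values there. Choose a smooth irreducible curve $C$ and a morphism $C \to S$ whose image contains $s$ and $s'$. Let $c \in C$ be a point over $s$.

Let $\overline T$ be the smooth projective model of $T$. Then $\alpha$ induces a rational map $\beta : \overline T \times C \dashrightarrow \bP^r$ which contracts $\overline T \times \{c\}$ to $w$ and does not factor through $C$. By the rigidity lemma (\cite[Lemma 1.6]{KM98}), $\beta$ has a point of indeterminacy on $\overline T \times \{c\}$. Resolve $\beta$ by blowing up points. The exceptional locus over this point is a connected union of rational curves. It meets the strict transform of $\overline T \times \{c\}$ and is mapped non-constantly into $\mathcal W_s$. So $\mathcal W_s$ contains a rational curve through the general point $w$, a contradiction.
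\end{proof}

\subsection{Subfields give non-unirational varieties}

The following lemma is elementary; see \cite{Fehm10} for related statements over large fields.

\begin{lemm} \label{lemm:image}
Let $K_1 \subset K$ be fields of characteristic $0$ and let $\psi \in K(T)$ be non-constant. If $\psi(u) \in K_1$ for all but finitely many $u \in K$, then $K_1 = K$.
\end{lemm}

\begin{proof}
Suppose that $\xi \in K \setminus K_1$. There is an automorphism $\sigma$ of $\overline K$ over $K_1$ with $\sigma\xi \neq \xi$. For all but finitely many $u \in K$ we have $\psi^\sigma(\sigma u) = \psi(u)$. As $u$ ranges over $\bZ + \bZ\xi$, the pairs $(u,\sigma u)$ form the image of $\bZ^2$ under an invertible linear map, so they are Zariski dense in $\bA^2$. Hence $\psi^\sigma(T') = \psi(T)$ for independent variables $T$ and $T'$. This forces $\psi$ to be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:unirational}]
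Write $K_1$ as the projection of $X(K)$ to the first coordinate, where $X \subset \bA^r_K$ is closed. Choose $t \in K_1 \setminus k$; it is transcendental over $k$. We can find a subfield $k_0 \subset k$, algebraically closed in $k$ and of finite transcendence degree over $\bQ$, and a geometrically integral projective $k_0$-variety $S$ with $K = k(S)$, such that $X$ and $t$ are defined over $K_0 = k_0(S)$.

Choose $c_0,\ldots,c_r \in k$ algebraically independent over $k_0$ and set
\[
f = c_0 + c_1 t + \cdots + c_r t^r \in K_1.
\]
If $f \in l(S)$ for some field $l$ between $k_0$ and $k$, then all the $c_i$ lie in $l$, because $k$ and $l(S)$ are linearly disjoint over $l$. Thus $\nu(f) = r+1$.

Let $a \in X(K)$ be a point with first coordinate $f$. Take the maximal rationally connected fibration of a smooth projective model of $K_0(a)/K_0$; it is defined over $K_0$ (\cite[IV.5]{Kollar96}). Its base has function field $K_0(b) \subset K_0(a)$ for some tuple $b$, and is not geometrically uniruled by \cite[Corollary 1.4]{GHS03}. This base has dimension at most $r$, so $\nu(b) \leq r$ by Proposition \ref{prop:bendbreak}. Therefore $f \notin K_0(b)$. As $K_0(b)$ is algebraically closed in $K_0(a)$, the element $f$ is transcendental over $K_0(b)$.

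Let $Z_0$ be a smooth projective model of $K_0(a)$ over $K_0(b)$, and let $Z$ be its base change along $K_0(b) \subset K$. Then $Z$ is geometrically rationally connected, and the inclusion $K_0(a) \subset K$ gives a $K$-point of $Z$. The entries of $a$, viewed as functions on $Z_0$, define a rational map $Z \dashrightarrow X$ with non-constant first coordinate.

Suppose that $Z$ is unirational over $K$. Restricting a parametrization to a general line defined over $K$, we obtain a rational map $\bA^1_K \dashrightarrow X$ whose first coordinate $\psi$ is non-constant. Then $\psi(u) \in K_1$ for all but finitely many $u \in K$. By Lemma \ref{lemm:image} we have $K_1 = K$, a contradiction.
\end{proof}

\subsection{Non-unirational varieties give subfields}

\begin{proof}[Proof of Proposition \ref{prop:conic}]
The conic bundle is birational to a threefold $V$ with equation
\[
p(x,u)\,w_1^2 + q(x,u)\,w_2^2 = 1
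\]
for non-zero $p,q \in \bC[x,u]$. Let $D$ be the set of $f \in \bC(x,y)$ for which
\[
p(x,f)\,w_1^2 + q(x,f)\,w_2^2 = 1, \qquad p(x,f)\,q(x,f)\,w_3 = 1
\]
has a solution with $w_1,w_2,w_3 \in \bC(x,y)$. By Tsen's theorem every smooth conic over $\bC(x)$ is isomorphic to $\bP^1$, so $D$ contains all but finitely many elements of $\bC(x)$.

Suppose that $D$ contains an element $f \notin \bC(x)$. Then $u \mapsto f$ defines an embedding $\bC(x,u) \subset \bC(x,y)$. The generic fiber of $V$ acquires a point over $\bC(x,y)$, and so becomes rational. Thus $\bC(V)$ embeds in a purely transcendental extension of $\bC(x,y)$, contradicting the assumption that $V$ is not unirational. We conclude that $\bC(x)$ is the union of $D$ and a finite set, so it is Diophantine in $\bC(x,y)$.

By Remark \ref{rema:weil}, the field $\bR(x) = \bC(x) \cap \bR(x,y)$ is Diophantine in $\bR(x,y)$. The last statement now follows from Theorem \ref{theo:rational}.
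\end{proof}

\begin{thebibliography}{GHMS05}

\bibitem[BDD23]{BDD23}
K.~J. Becher, N.~Daans, and P.~Dittmann, \emph{Uniform existential definitions of valuations in function fields in one variable}, arXiv:2311.06044.

\bibitem[Daa25]{Daans25}
N.~Daans, \emph{Existentially defining valuations in function fields over large fields}, arXiv:2512.04896.

\bibitem[Den78]{Denef78}
J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem[Feh10]{Fehm10}
A.~Fehm, \emph{Subfields of ample fields. Rational maps and definability}, J. Algebra \textbf{323} (2010), 1738--1744.

\bibitem[FJ08]{FJ08}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem[GHMS05]{GHMS05}
T.~Graber, J.~Harris, B.~Mazur, and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 671--692.

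\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Koe02]{Koe02}
J.~Koenigsmann, \emph{Defining transcendentals in function fields}, J. Symbolic Logic \textbf{67} (2002), 947--956.

\bibitem[Kol96]{Kollar96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol08]{Kollar08}
J.~Koll\'ar, \emph{Diophantine subsets of function fields of curves}, Algebra Number Theory \textbf{2} (2008), 299--311. Numbering as in arXiv:0708.3451.

\bibitem[KR95]{KR95}
K.~H. Kim and F.~W. Roush, \emph{Diophantine unsolvability over $p$-adic function fields}, J. Algebra \textbf{176} (1995), 83--110.

\bibitem[Mag26]{Maguire26}
S.~Maguire, \emph{Unirationality is the same thing as rational connectedness in characteristic zero}, arXiv:2608.03255.

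\bibitem[Pop96]{Pop96}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[PV26]{PV26}
H.~Pasten and X.~Vidaux, \emph{Diophantine sets over global function fields}, arXiv:2611.31218.

\end{thebibliography}

\end{document}
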